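\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{\bf On the spectral density of multi-loop two-point functions: complex masses, cut rules to all orders and positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dudal and Guimaraes showed that the Cutkosky rules give the correct spectral density of the Euclidean one-loop diagram with two complex conjugate masses. We extend their result to all loop orders, in any dimension, for complex masses with $|\arg m|<\pi/3$. We prove that every two-point diagram is analytic in the energy outside the convex hull of the horizontal cuts attached to its normal thresholds, and that this convex set is generically optimal. If all thresholds are real, the diagram has a spectral representation whose density is the analytic continuation of the one for real masses. Numerators and renormalization are included. We also sum the four-dimensional ladder diagrams for two conjugate masses exchanging a massive particle. At weak coupling, the sum has a K\"all\'en-Lehmann representation with a density that is positive along the entire cut.
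\end{abstract}

\section{Introduction}
The states which a local operator creates from the vacuum are recorded in the K\"all\'en-Lehmann representation of its Euclidean two-point function,
\begin{equation}\label{KL}
F(k^2)=\int_{\tau_0}^\infty d\tau\,\frac{\rho(\tau)}{\tau+k^2}\,,
\end{equation}
understood with subtractions where necessary. This formula makes two demands: the singularities must be real, and $\rho$ must be positive. For real masses, the first is met diagram by diagram \cite{Nakanishi}, and $\rho$ follows from the cut rules \cite{Cutkosky}. The second concerns the sum of the diagrams.

Both demands are in doubt when the propagators have complex poles. Such poles occur in Gribov-type gluon propagators \cite{Gribov,RGZ} and in Lee-Wick theories \cite{LW}. One then hopes that suitable composite operators still obey \eqref{KL}. Baulieu et al.~\cite{ipart} found such operators for purely imaginary squared masses, at one loop and for the multi-loop diagrams obtained from it by convolution. Dudal and Guimaraes \cite{DG} allowed any conjugate pair $m,\bar m$ with $\re m^2\geq0$. By inverting the Stieltjes transformation, they justified the cut rules for the one-loop diagram, with details given for $d=2$. One-loop branch points were studied further in \cite{WHA}, and the one-loop diagram remains the basis of recent constructions \cite{recent}. Positivity has also been obtained for the geometric series of one-loop bubbles \cite{Asorey}.

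Less is known once particles are exchanged inside the loop. The ladder Bethe-Salpeter equation with complex poles was studied numerically in \cite{BPT}, while \cite{HPW} showed that complex poles generate further complex cuts under iteration. The closest work at all orders is that of Anselmi \cite{Anselmi}, building on \cite{AP}. He identifies the thresholds of general Lee-Wick diagrams as sums of complex masses, and prescribes a deformation of the spatial loop momenta that squeezes the pinching regions onto curves. The location of the thresholds and the use of complex spatial momenta are therefore not new. For \eqref{KL}, however, one needs a deformation that handles all cuts at once, excludes anomalous singularities on the whole physical sheet, and comes with bounds. To our knowledge, this has not been provided.

We show here that a rigid rotation of the spatial momenta is enough. The results are stated in Section 2 and the tools are prepared in Section 3. Section 4 deals with convergent diagrams and Section 5 with divergent ones. In Section 6 we prove positivity for the sum of all ladders. Section 7 lists what remains open.

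\section{The cut rules beyond one loop}
\subsection{Preliminaries}
Consider a connected diagram with $N$ lines and $L$ loops. The momentum $k$ enters at a vertex $v_0$ and leaves at a vertex $v_1\neq v_0$. The masses belong to the convex sector
\begin{equation}
\mathcal S=\{m\neq0:\ |\arg m|<\pi/3\}\,,
\end{equation}
which covers all nonzero $m^2$ with $\re m^2\geq0$. The scalar integral, with positive integer powers $\nu_e$, is
\begin{equation}\label{mom}
F(k^2)=\int\prod_{l=1}^L\frac{d^dq_l}{(2\pi)^d}\prod_{e=1}^N\frac1{(p_e^2+m_e^2)^{\nu_e}}\,,
\end{equation}
where $p_e$ is $\sum_lc_{el}q_l$ plus a multiple of $k$. We regard $F$ as a function of $k^2$, of $s=-k^2$, or of the energy $E=\sqrt s$, as convenient. For $\re m_e^2>0$, Schwinger parameters give
\begin{equation}\label{schw}
F=\frac1{(4\pi)^{dL/2}}\int_{\mathbb R_+^N}\prod_e\frac{x_e^{\nu_e-1}dx_e}{(\nu_e-1)!}\;U^{-d/2}\exp\Big(-\sum_ex_em_e^2-k^2\frac VU\Big)\,.
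\end{equation}
Here $U=\det\sum_ex_ec_ec_e^T$ is the sum of $\prod_{e\notin T}x_e$ over spanning trees $T$, and $V$ is the same sum over spanning two-forests separating $v_0$ from $v_1$ \cite{Nakanishi}. By power counting \cite{Weinberg}, these integrals converge absolutely if
\begin{equation}\label{w}
w_\gamma=\sum_{e\in\gamma}\nu_e-\frac d2L_\gamma
\end{equation}
has positive real part for every nonempty set of lines $\gamma$, where $L_\gamma$ is the number of loops of $\gamma$. We then call the diagram \emph{convergent}. Other diagrams are defined by dimensional regularization of \eqref{schw}, minimal subtraction, and continuation in the masses to $\mathcal S^N$.

Divide the vertices into two nonempty sets, each of which spans a connected subdiagram. The lines joining the two sets form a \emph{bond}. A bond $C$ separating $v_0$ from $v_1$ is a \emph{cut}, and its \emph{threshold} is
\begin{equation}
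M_C=\sum_{e\in C}m_e\,.
\end{equation}
A line of power $\nu_e$ is the same as a chain of $\nu_e$ simple lines. A cut crosses such a chain at most once, so this replacement does not change the thresholds. Outside Section 5 we may thus take $\nu_e=1$.

\subsection{What the cut rules predict, and what is true}
Applied naively, the cut rules attach a branch cut $M_C+[0,\infty)$ in the $E$-plane to each threshold. The convex hull of these half-lines is
\begin{equation}
K=\operatorname{conv}\{M_C\}+[0,\infty)\,.
\end{equation}
In the next two statements, $F$ is any minimally subtracted diagram in integer dimension $d\geq2$, with masses in $\mathcal S$ and any polynomial numerator. For a tensor, $F$ is the coefficient of a structure built from $k_\mu$ and $\delta_{\mu\nu}$.

\begin{theorem}\label{T1}
(a) $F$ is holomorphic for $s\in\mathbb C\setminus\{E^2:E\in K\}$.

(b) Let $F$ be a convergent scalar integral, and fix the imaginary parts of the $N$ masses. For almost every allowed choice of their real parts, all corners of $K$ are singular points of $F$.
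\end{theorem}

We call a diagram \emph{neutral} if $\im M_C=0$ for every cut. Then $K$ is a half-line, and we put $\tau_0=\min_CM_C^2$. To compare with real masses, we use the family
\begin{equation}\label{zeta}
m_e(\zeta)=\re m_e+\zeta\,\im m_e\,.
\end{equation}
These masses lie in $\mathcal S$ for $\zeta$ in a convex open set $Z\subset\mathbb C$. It contains $\zeta=i$, which gives the original masses, and a real interval around $0$, which gives positive ones.

\begin{theorem}\label{T2}
For a neutral diagram there are an integer $n$ and a tempered distribution $\rho$, supported in $[\tau_0,\infty)$, such that
\begin{equation}\label{disp}
F(k^2)=\sum_{j<n}\frac{F^{(j)}(0)}{j!}\,k^{2j}+(-k^2)^n\int d\tau\,\frac{\rho(\tau)}{\tau^n(\tau+k^2)}\,.
\end{equation}
Away from the points $M_C^2$, $\rho$ is an analytic function of $\tau$. Along the family \eqref{zeta}, $\rho$ is holomorphic in $\zeta\in Z$, both as a distribution and at each $\tau\neq M_C^2$.
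\end{theorem}

This justifies the following recipe at every order: compute $\rho$ with the ordinary cut rules for small real $\zeta$, and continue it to $\zeta=i$. The continuation is unique, and the thresholds do not move along the way. Conversely, if a diagram is not neutral, $K$ has a corner off the real axis. In the setting of Theorem \ref{T1}(b), the representation \eqref{disp} then fails for almost all real parts.

Neutral diagrams are plentiful. Take any planar diagram whose outer face is bounded by a cycle made of two paths from $v_0$ to $v_1$. Let the lines of one path have mass $m$, those of the other $\bar m$, and let all interior masses be positive. A cut meets each path at least once. It is also a simple cycle of the dual graph, so it contains at most two lines of the outer face. Hence $M_C-m-\bar m$ is real. This class contains all ladders. It also contains all leading diagrams, in the large-$N_c$ limit \cite{tHooft}, for a meson whose two flavours have masses $m$ and $\bar m$ and interact through flavour-diagonal exchange of adjoint fields of positive mass.

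\section{Survey of the tools}
\subsection{The energy integrals}
We begin with the diagram in $d=1$, with masses $\omega_e$ of positive real part. Its propagators are $e^{-\omega_e|t|}/2\omega_e$. For imaginary $E$, and with $t_{v_0}=0$, its value is
\begin{equation}\label{time}
f(E;\omega)=\prod_e\frac1{2\omega_e}\int_{\mathbb R^P}\prod_{v\neq v_0}dt_v\,\exp\Big(Et_{v_1}-\sum_{e=(uv)}\omega_e|t_u-t_v|\Big)\,,
\end{equation}
where $P+1$ is the number of vertices. Put $\Omega_B=\sum_{e\in B}\omega_e$. The following is a version of the causal representation of loop integrals \cite{LTD}, which Capatti \cite{Capatti} derived by triangulating cones. We include a proof based on that idea.

\begin{lemma}\label{L1}
There is a finite decomposition
\begin{equation}\label{causal}
f(E;\omega)=\prod_e\frac1{2\omega_e}\sum_\Delta n_\Delta\prod_{j=1}^P\frac1{\Omega_{B_j}-\kappa_jE}\,,\qquad n_\Delta>0\,.
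\end{equation}
In each term the $B_j$ are bonds, with $\kappa_j=\pm1$ if $B_j$ is a cut and $\kappa_j=0$ otherwise.
\end{lemma}

\emph{Proof.} The hyperplanes $t_u=t_v$, one for each pair of distinct adjacent vertices, divide $\mathbb R^P$ into polyhedral cones. These are pointed because the diagram is connected, and the exponent in \eqref{time} is linear on each of them. On an extreme ray, the equations $t_u=t_v$ that hold leave one free parameter. The corresponding lines therefore form a spanning subgraph with exactly two components, and the remaining lines form a bond $B$. Normalize the ray so that $t$ jumps by one across $B$. The exponent then equals $\kappa E-\Omega_B$ with $\kappa=t_{v_1}$. Now triangulate each cone without adding rays. A simplicial cone $\Delta$ contributes the product in \eqref{causal}, with $n_\Delta$ the absolute determinant of its generators. \hfill$\square$

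It matters that only bonds occur. Ordinary time ordering produces further, spurious denominators, which can have complex thresholds even in a neutral diagram.

\subsection{Rotating the spatial momenta}
Let $d\geq2$ be an integer, or let $d$ be complex with $\re d>L$. There is then a measure $\Lambda_d$ on $\mathbb R_+^N$ such that
\begin{equation}\label{meas}
U(x)^{-(d-1)/2}=\int d\Lambda_d(r)\,e^{-\sum_ex_er_e}\,.
\end{equation}
For integer $d$, this is the Gaussian integral over the spatial loop momenta in the rest frame, with $r_e=\vec p_e^{\;2}$. For $\re d>L$, it follows from the multivariate Gamma integral over positive definite $L\times L$ matrices \cite{Muirhead},
\begin{equation}
\int_{Q>0}dQ\,(\det Q)^{z-\frac{L+1}2}e^{-\operatorname{tr}YQ}=\Gamma_L(z)(\det Y)^{-z}\,,\qquad\re z>\tfrac{L-1}2\,,
\end{equation}
with $z=(d-1)/2$, $Y=\sum_ex_ec_ec_e^T$ and $r_e=c_e^TQc_e$. The measure is positive for real $d$, and $|\Lambda_d|\leq\text{const}\cdot\Lambda_{\re d}$.

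We now give all $r_e$ a common phase, as in the complex scaling method of quantum mechanics \cite{ABC}. Fix $\theta\in(\pi/6,\pi/3)$ with $|\arg m_e|<\theta$ for all $e$. For $|\phi|\leq\pi/3$, define
\begin{equation}\label{rot}
F^\phi(E)=(4\pi e^{i\phi})^{-L(d-1)/2}\int d\Lambda_d(r)\,f(E;\omega)\,,\qquad\omega_e=\sqrt{m_e^2+e^{-i\phi}r_e}\,,
\end{equation}
with $f$ given by \eqref{causal}, and introduce the convex sector
\begin{equation}
\Sigma_\phi=\{0\}\cup\{u:\ |\arg u+\phi|\leq\theta\}\,.
\end{equation}
From here on, $c$ and $A$ denote small and large positive constants, locally uniform in the masses and in $d$. We write $a\asymp b$ for $cb\leq a\leq Ab$.

\begin{lemma}\label{L2}
For a convergent diagram, $F^\phi$ is holomorphic in a strip $|\re E|<\eta$, where it equals $F$. It is also holomorphic at all $E$ with $\re E\geq0$ outside the sectors $M_C+\Sigma_\phi$. There it obeys
\begin{equation}\label{bound}
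|F^\phi(E)|\leq A\Big(\frac{1+|E|}{\delta}\Big)^P\,,
\end{equation}
where $\delta$ is the smaller of $1$ and the distance from $E$ to these sectors. The holomorphy is joint in $E$, in the masses and, for $\re d>L$, in $d$.
\end{lemma}

\emph{Proof.} There are three steps.
\begin{enumerate}
\item \emph{Euclidean momenta.} Since $U$ is homogeneous of degree $L$, replacing $r$ by $\lambda r$ in the exponent of \eqref{meas} multiplies the integral by $\lambda^{-L(d-1)/2}$. This holds for $\lambda>0$, and hence for $\re\lambda>0$. Take $\lambda=e^{-i\phi}$ and insert the result in \eqref{schw}. For $\re m_e^2>0$ and $k^2\geq0$, the double integral converges absolutely, because $\re\lambda\geq1/2$. The $x$-integral is that of the diagram in $d=1$ with masses $\omega_e$. Thus $F^\phi=F$ for these masses and imaginary $E$.

\item \emph{The frequencies.} Put $\omega_e^0=\sqrt{1+r_e}$. The arguments of $m_e^2$ and $e^{-i\phi}$ lie in $[-2\theta,2\theta]$ and differ by at most $2\theta+\pi/3<\pi$. The argument of $\omega_e^2$ therefore lies between them, and
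\begin{equation}\label{om1}
|\arg\omega_e|\leq\theta\,,\qquad\re\omega_e\asymp|\omega_e|\asymp\omega_e^0\,.
\end{equation}
It follows that $d\omega_e/dr_e=e^{-i\phi}/2\omega_e$ lies in $\Sigma_\phi$. This sector has opening less than $\pi$, so integration gives
\begin{equation}\label{om2}
\sigma_e\equiv\omega_e-m_e\in\Sigma_\phi\,,\qquad|\sigma_e|\asymp\omega_e^0-1\,.
\end{equation}
In particular, $\Omega_C\in M_C+\Sigma_\phi$ for all cuts and all $r$ simultaneously.

\item \emph{The denominators.} Let $\Omega_B^0=\sum_{e\in B}\omega_e^0$. By \eqref{om1}, $\re(\Omega_B-\kappa E)\geq c\,\Omega_B^0$ in a narrow strip, and also whenever $\kappa\leq0$ and $\re E\geq0$. For $\kappa=1$ we have both $|\Omega_C-E|\geq\delta$ and $|\Omega_C-E|\geq c\,\Omega_C^0-|E|$. Using the second bound when $c\,\Omega_C^0\geq2|E|$ and the first otherwise, we get $|\Omega_C-E|\geq c\,\delta\,\Omega_C^0/(1+|E|)$. Since all $n_\Delta$ are positive,
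\begin{equation}
|f(E;\omega)|\leq A\Big(\frac{1+|E|}\delta\Big)^Pf(0;\omega^0)\,,
\end{equation}
and $|f(E;\omega)|\leq Af(0;\omega^0)$ in the strip. By step 1 with $\phi=0$, the integral of $f(0;\omega^0)$ against $\Lambda_{\re d}$ is proportional to the diagram with unit masses at $k=0$, which is finite. Dominated convergence gives the holomorphy and \eqref{bound}. The equality $F^\phi=F$ extends to the strip and to all our masses by the identity theorem. \hfill$\square$
\end{enumerate}

\section{A first application: convergent diagrams}
\subsection{The domain of analyticity}
We prove Theorem \ref{T1}(a). The set $K$ is closed, convex and invariant under translations to the right. Its complement is thus the union of the half-planes
\begin{equation}
H_\psi=\{E:\ \re[e^{i\psi}(M_C-E)]>0\text{ for all cuts }C\}\,,\qquad|\psi|\leq\pi/2\,.
\end{equation}
Given $\psi$, choose $\phi=2\psi/3$. The arguments in $e^{i\psi}\Sigma_\phi$ are bounded in modulus by $|\psi|/3+\theta<\pi/2$. Hence no sector $M_C+\Sigma_\phi$ meets $H_\psi$, and Lemma \ref{L2} continues $F$ to $H_\psi\cap\{\re E>0\}$.

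These continuations agree with each other. Indeed, a point of $H_\psi\cap H_{\psi'}$ can be moved to the left into the strip without leaving either half-plane. In the strip the function is even in $E$, so it defines a holomorphic function of $s=E^2$, as claimed.

\subsection{The spectral density}
We turn to Theorem \ref{T2}. For a neutral diagram, $H_{\pm\pi/2}$ are the upper and lower half-planes, and $F=F^{\pm\pi/3}$ in the first and fourth quadrant respectively. Apart from its tip, the closed sector $\Sigma_{\pi/3}$ lies strictly below the real axis. On the closed first quadrant we therefore have $\delta\geq c\min_C\min(1,|E-M_C|)$, and the fourth quadrant is analogous.

By \eqref{bound}, $F$ grows at most like a power at infinity, and at most like an inverse power near the real axis. Its boundary values on $[\tau_0,\infty)$ are consequently tempered distributions, and Cauchy's formula for $F/s^n$ with $n$ large gives \eqref{disp}. Both $F^{\pi/3}$ and $F^{-\pi/3}$ are holomorphic near every positive $E$ that is not a threshold. For $\tau\neq M_C^2$ we thus obtain the analytic function
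\begin{equation}\label{rho}
\rho(\tau)=\frac1{2\pi i}\Big[F^{\pi/3}(\sqrt\tau)-F^{-\pi/3}(\sqrt\tau)\Big]\,.
\end{equation}
Finally, neutrality implies $\sum_{e\in C}m_e(\zeta)=M_C$ for every complex $\zeta$. The preceding argument therefore applies on all of $Z$, with fixed thresholds and locally uniform bounds. By Lemma \ref{L2}, \eqref{rho} is holomorphic in $\zeta$. Smeared with a test function, the boundary values are attained locally uniformly in $\zeta$, so they are holomorphic as well.

As a check, take the one-loop diagram with masses $\alpha\pm i\beta$. For the real masses $\alpha\pm\zeta\beta$ in $d=2$, the cut rules give $\rho=(2\pi)^{-1}[(\tau-4\alpha^2)(\tau-4\zeta^2\beta^2)]^{-1/2}$. At $\zeta=i$, with $(\alpha+i\beta)^2=a+ib$, this becomes $(2\pi)^{-1}(\tau^2-4a\tau-4b^2)^{-1/2}$, the result of \cite{DG}.

\subsection{The corners are singular}
To prove Theorem \ref{T1}(b), fix a cut $C$ and an angle $|\psi|<\pi/2$. Let $\mathcal M\subset\mathcal S^N$ be the convex open set on which $\re[e^{i\psi}(M_{C'}-M_C)]>0$ for all cuts $C'\neq C$. Every such $C'$ contains a line outside $C$. Giving the lines of $C$ very small positive masses and the others unit mass therefore yields a real point $m^0\in\mathcal M$.

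At $m^0$, the threshold $M_C$ is singular. By \eqref{time} and \eqref{rot} with $\phi=0$, $F$ is the two-sided Laplace transform of a nonnegative function of $t_{v_1}$. It converges for $|\re E|<M_C$. It diverges for $E>M_C$, since $\Omega_C<E$ for $r$ in a neighbourhood of $0$, which has positive measure. The abscissa of convergence of the Laplace transform of a nonnegative function is a singular point \cite{Widder}.

Let $\mathcal M'\ni m^0$ be convex, open and relatively compact in $\mathcal M$. For small $R$ and $m\in\mathcal M'$, the closed disc of radius $R$ around $M_C-Re^{-i\psi}$ lies in $H_\psi\cap\{\re E>0\}$, except for its boundary point $M_C$. The Taylor coefficients $a_j(m)$ of $F$ at its centre are holomorphic in $m$. Put
\begin{equation}
u(m)=\limsup_{j\to\infty}\frac1j\ln|a_j(m)R^j|\leq0\,.
\end{equation}
Then $u(m)=0$ exactly when $M_C$ is singular. The functions under the limit are plurisubharmonic and, by Cauchy's estimates, locally uniformly bounded above.

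For such a sequence, the upper semicontinuous regularization $u^*$ is plurisubharmonic and equals $u$ outside a pluripolar set \cite{BT}. Since $u^*\leq0$ and $u^*(m^0)=0$, the maximum principle gives $u^*\equiv0$. Thus $M_C$ is singular outside a pluripolar set, and such a set meets each translate of $\mathbb R^N$ in a set of Lebesgue measure zero.

For almost all real parts, the thresholds of different cuts are distinct. Each corner of $K$ is then covered by the above argument for some $C$ and some rational $\psi$. A countable union over $C$, $\psi$ and an exhaustion of $\mathcal M$ finishes the proof.

\section{A comment about divergent diagrams}
The proofs of Theorems \ref{T1}(a) and \ref{T2} used only the conclusions of Lemma \ref{L2}, and the value of the exponent in \eqref{bound} played no role. These conclusions survive multiplication by polynomials in $k^2$ and $m_e^2$. It is thus enough to reduce a general diagram to convergent ones with such coefficients. We use the partial integrations of \cite{Panzer}, in the following form.

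For a set of lines $\gamma$, let $U_\gamma=(\sum_{e\in\gamma}x_e\partial_e-L_\gamma)U$, and define $V_\gamma$ in the same way. The integrand $J$ of \eqref{schw} satisfies
\begin{equation}\label{ibp}
\sum_{e\in\gamma}\partial_e(x_eJ)=\Big[w_\gamma-\sum_{e\in\gamma}x_em_e^2-\frac d2\frac{U_\gamma}U-k^2\frac{UV_\gamma-VU_\gamma}{U^2}\Big]J\,.
\end{equation}
For $\re d<0$, the left side integrates to zero. This expresses $w_\gamma F$ through integrals of the same diagram with raised powers $\nu_e$, in dimensions $d$, $d+2$ and $d+4$.

A forest omits at least $L_{\gamma'}$ lines of any set $\gamma'$. Every monomial of $U$ or $V$ therefore has degree at least $L_{\gamma'}$ in the variables of $\gamma'$. The monomials of $U_\gamma$ and $V_\gamma$ have degree at least $L_\gamma+1$ in those of $\gamma$. So in each new integral, $w_\gamma$ has grown by at least one and no $w_{\gamma'}$ has decreased.

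After finitely many steps, all integrals converge for $\re d<d_0+1$, where $d_0$ is the physical dimension. Next we write $U^{-d/2}=U\cdot U^{-(d+2)/2}$ and expand the first factor. This does not decrease any $w_{\gamma'}$ either, and repeating it raises all dimensions above $L$. Lemma \ref{L2} then applies to each term for $d$ near $d_0$. The coefficients are polynomial in $k^2$ and $m_e^2$, and rational in $d$. Integrating over a small circle around $d_0$ gives the conclusions of the lemma for every Laurent coefficient of $F$.

A numerator multiplies $J$ by a polynomial in $x_e$, $1/U$, $k$ and $d$, and so again only shifts powers and dimensions \cite{Tarasov}. A counterterm diagram is obtained by contracting subdiagrams to vertices that are polynomial in momenta and masses. If this identifies $v_0$ with $v_1$, the result is a polynomial in $k$. Otherwise each of its cuts is a cut of the original diagram. This completes the proof of Theorems \ref{T1} and \ref{T2}.

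\section{A second application: the sum of all ladders}
Single diagrams need not have a positive density, even for real masses, so we now consider a sum. Let $d=4$, let $m=\alpha+i\beta\in\mathcal S$ with $\beta>0$, and let $\mu>0$. Define
\begin{equation}
F_L=\int\prod_{l=1}^L\frac{d^4q_l}{(2\pi)^4}\frac1{(q_l^2+m^2)((q_l+k)^2+\bar m^2)}\prod_{l=1}^{L-1}\frac1{(q_l-q_{l+1})^2+\mu^2}\,.
\end{equation}
These diagrams are neutral, with $\tau_0=4\alpha^2$. They are real for real $s<\tau_0$, since conjugation merely exchanges the two rails. For $L\geq2$ they converge, because a subdiagram with $L_\gamma\geq1$ loops has at least $2L_\gamma+1$ lines. We subtract $F_1$ at $k=0$. By Theorem \ref{T2}, its density is
\begin{equation}\label{rho1}
\rho_1(\tau)=\frac{\sqrt{(\tau-4\alpha^2)(\tau+4\beta^2)}}{16\pi^2\tau}\,.
\end{equation}

\begin{theorem}\label{T3}
There is a constant $A=A(m,\mu)\geq1$ such that, for all $L\geq2$,
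\begin{equation}\label{lad}
|F_L|\leq A^L\quad\text{for }s\in\mathbb C\setminus[\tau_0,\infty)\,,\qquad|\rho_L|\leq A^L\rho_1\quad\text{on }(\tau_0,\infty)\,.
\end{equation}
For real $g$ with $|g|\leq1/(3A^2)$, the series $F=\sum_{L\geq1}g^{L-1}F_L$ converges on the cut plane, and
\begin{equation}\label{pos}
F(k^2)=F(0)-k^2\int_{4\alpha^2}^\infty d\tau\,\frac{\rho(\tau)}{\tau(\tau+k^2)}\,,\qquad\tfrac12\rho_1\leq\rho\leq\tfrac32\rho_1\,.
\end{equation}
\end{theorem}

The bound \eqref{bound} is too weak for this, as it deteriorates at infinity and at the thresholds $2\alpha+j\mu$. We therefore keep the rotation $\phi=\pi/3$ in \eqref{rot}, but write $f$ as an integral over loop energies. All constants below are independent of $L$ and $E$.

\subsection{One contour for all loop energies}
Let $z-m$ and $z-m+E$ be the Minkowski energies on the two rails of a loop. Let $y=z-z'$ be the energy on a rung, and put $\epsilon=E-2\alpha$. In the notation of \eqref{om2}, the pair of rails and the rung contribute $S$ and $D$, where
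\begin{align}
1/S&=(\sigma_1+2m-z)(\sigma_1+z)\,(\sigma_2-\epsilon-z)(\sigma_2+z+E-2i\beta)\,,\nonumber\\
1/D&=(\sigma_3+\mu-y)(\sigma_3+\mu+y)\,.\label{SD}
\end{align}
Apart from its tip, the closed sector $\Sigma_{\pi/3}$ lies in the open sector $W=\{u\neq0:-2\pi/3<\arg u<0\}$. Hence
\begin{equation}\label{sep}
|\sigma-u|\geq c\,(|\sigma|+|u|)\qquad\text{for }\sigma\in\Sigma_{\pi/3}\,,\ u\notin W\,.
\end{equation}

Let $\Gamma_\ell$ be the segment $[-\ell,0]$, extended by the rays $-\ell-e^{i\pi/3}\mathbb R_+$ and $e^{i\pi/3}\mathbb R_+$. Its chords have the form
\begin{equation}\label{chord}
z-z'=\pm(t_1+t_2e^{i\pi/3})\,,\qquad0\leq t_1\leq\ell\,,\quad t_2\geq0\,.
\end{equation}
Consequently, if $p$ lies on $\Gamma_\ell$ or to its right, then $p+W$ lies strictly to its right, so that $z-p\notin W$ for all $z\in\Gamma_\ell$. Likewise $p-z\notin W$ if $p$ lies on $\Gamma_\ell$ or to its left. Now restrict $E$ to the rectangle
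\begin{equation}\label{rect}
0\leq\re E\leq2\alpha+\ell\,,\qquad0\leq\im E\leq\beta\,.
\end{equation}
Then $2m$, $-\epsilon$ and all points of $\Gamma_\ell+\mu$ lie on the contour or to its right, while $0$ and $2i\beta-E$ lie on it or to its left. So \eqref{sep} applies to all six factors in \eqref{SD}.

We claim that $f$ is obtained by integrating every $z_l$ over $\Gamma_\ell$, with measure $dz_l/2\pi i$. Fix spatial momenta with all $r_e>0$, so that no $\sigma_e$ vanishes, and take $E=0$. The Euclidean contour is $m+i\mathbb R$. We deform it, in all loops simultaneously, as follows.
\begin{enumerate}
\item Rotate it about $m$ to the direction $e^{i\pi/3}$. No pole is met, since $|\arg\omega_e|<\pi/3$.
\item Translate it until it passes through $0$, and then let the horizontal segment grow to length $\ell$. The points $2m,2\alpha$ stay to the right, and $0,2i\beta$ stay on the contour or to the left. So \eqref{sep} applies throughout.
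\end{enumerate}
During the deformation all factors stay bounded away from zero, $D$ is bounded, and $S=O(|z|^{-4})$. Cauchy's theorem proves the claim for $E$ near $0$. Both sides are holomorphic near the rectangle \eqref{rect}, so the claim holds on all of it.

The points $2m$ and $2i\beta-E$ keep a distance at least $c$ from the contour, uniformly in $\ell$. They lie at distance $2|m|$ from $0$ and $-\epsilon$ respectively. Moreover, one of $|y\pm\mu|$ is at least $\mu$, and $|\sigma_e|(1+|\sigma_e|)\asymp r_e$ by \eqref{om2}. Combining these facts with \eqref{sep}, we find
\begin{gather}
|S|\leq A\,n(z,\vec q\,)\,n(z+\epsilon,\vec q\,)\,,\qquad|D|\leq A\sum_\pm n(y\pm\mu,\vec q-\vec q\,')\,,\label{maj}\\
n(u,\vec q\,)=\frac1{|u|+|u|^2+\vec q^{\;2}}\,.\nonumber
\end{gather}

\subsection{The estimates}
We parametrize each loop by $X=(\re z,\vec q\,)\in\mathbb R^4$. Then $|dz|\,d^3q\leq2\,d^4X$, and $n$ can only grow when $u$ is replaced by $\re u$. For any $p$,
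\begin{equation}\label{vol}
\operatorname{vol}\{X:\ |z-p|+\vec q^{\;2}<R\}\leq AR^{5/2}\,.
\end{equation}
Since $n$ also decays quadratically, and $2<7/3<5/2$, each factor $n$ in \eqref{maj} is bounded in $L^{7/3}(\mathbb R^4)$. Put $\epsilon_0=\min(1,\beta,\mu/2)$. We distinguish three regions.

\begin{enumerate}
\item $\re E\geq0$, $0\leq\im E\leq\beta$ and $|\epsilon|\geq\epsilon_0$.\\
Take $\ell=\re E$. At every point, one of the two factors $n$ bounding $S$ is at most $2/\epsilon_0$. H\"older's inequality then gives $\|S\|_p\leq A$ for $7/6\leq p\leq7/3$. Also, $|D|$ is bounded by a convolution kernel $D_0\in L^{7/3}$. We integrate the last $L-2$ loops one by one with H\"older's inequality, and the first two with Young's. As $\frac37+\frac47=1$ and $\frac37+2\cdot\frac{11}{14}=2$,
\begin{equation}
|F_L|\leq\|D_0\|_{7/3}\|S\|_{14/11}^2\big(\|D_0\|_{7/3}\|S\|_{7/4}\big)^{L-2}\leq A^L\,.
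\end{equation}

\item $|\epsilon|\leq\epsilon_0$ and $\im\epsilon\geq0$.\\
Take $\ell=\mu/2$. By \eqref{chord}, $y$ stays away from $\pm\mu$, so $|D|\leq A/(1+|X-X'|^2)$. Introduce the norm
\begin{equation}
\|S\|_*=\int_{|X|\leq2}d^4X\,|S|+\sup_{|X|>2}|X|^4|S|\,.
\end{equation}
For any function $S$,
\begin{equation}
\int d^4X'\frac{|S(X')|}{1+|X-X'|^2}\leq\frac{A\|S\|_*}{1+|X|}\,,\qquad\int d^4X\frac{|S(X)|}{1+|X|}\leq A\|S\|_*\,.
\end{equation}
For $L\geq2$, the ladder is therefore a multilinear form of norm at most $A^L$ in its $L$ factors $S$. By \eqref{maj}, \eqref{vol} and the Cauchy-Schwarz inequality, $\|S_\epsilon\|_*\leq A$. Hence $|F_L|\leq A^L$ here as well.

The only dependence on $\epsilon$ is in the inverse propagator $\omega_2^2-(z+\bar m+\epsilon)^2$. Thus
\begin{equation}
|S_\epsilon-S_0|\leq A|\epsilon|(1+|X|)\,n(z,\vec q\,)^2\,n(z+\epsilon,\vec q\,)\,.
\end{equation}
For $|X|>2$ this is $O(|\epsilon||X|^{-5})$. For $|X|\leq2$ it is at most $A|\epsilon|/(h^2h')$, with $h=|z|+\vec q^{\;2}$ and $h'=|z+\epsilon|+\vec q^{\;2}$. Where $h\geq2|\epsilon|$ we have $h'\geq h/2$. Elsewhere, $h$ and $h'$ are both less than $3|\epsilon|$, and one of them is at least $|\epsilon|/2$. In both cases \eqref{vol} gives $\int d^4X/(h^2h')\leq A|\epsilon|^{-1/2}$.

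It follows that $\|S_\epsilon-S_0\|_*\leq A|\epsilon|^{1/2}$. Replacing the $L$ factors one at a time, and enlarging $A$, we get
\begin{equation}\label{holder}
\big|F_L|_{\epsilon}-F_L|_{\epsilon=0}\big|\leq A^L|\epsilon|^{1/2}\,.
\end{equation}

\item $\im E\geq\beta$.\\
The symmetry $F_L(-\bar E)=\overline{F_L(E)}$ extends the bound $A^L$ to the whole strip $0<\im E\leq\beta$. Above this strip, $F_L$ is holomorphic and polynomially bounded by Section 4. The Phragm\'en-Lindel\"of principle gives $|F_L|\leq A^L$ there too.
\end{enumerate}

This proves the first bound in \eqref{lad}. It implies that $\rho_L=\pi^{-1}\im F_L(\tau+i0)$ is a bounded function, with no singular terms at the thresholds, and that one subtraction suffices. The value of $F_L$ at $\epsilon=0$ is real, being a limit of real values. So \eqref{holder} yields $|\rho_L|\leq A^L\min(1,\epsilon^{1/2})$, with $\epsilon=\sqrt\tau-2\alpha$. On the other hand, \eqref{rho1} gives $\rho_1\geq c\min(1,\epsilon^{1/2})$. This proves the second bound. Finally, for $|g|\leq1/(3A^2)$,
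\begin{equation}
\sum_{L\geq2}|g|^{L-1}A^L=\frac{A^2|g|}{1-A|g|}\leq\frac12\,,
\end{equation}
and we may sum the dispersion relations term by term to obtain \eqref{pos}.

\section{Concluding remarks}
The agreement with the cut rules found at one loop in \cite{DG} holds at every order, provided the imaginary parts of the masses cancel across each cut. This condition can be read off from the diagram, and for generic real parts it is also necessary. For convergent diagrams, formula \eqref{rho} expresses the density between thresholds through absolutely convergent integrals with no $i0$ limit, which may be useful numerically. Theorem \ref{T3} shows that positivity survives an exchange interaction summed to all orders, including its inelastic thresholds.

Several questions remain open. We have not treated massless lines or masses with $|\arg m|\geq\pi/3$. For diagrams that are not neutral, we have not located the singularities inside $K$. Theorem \ref{T1}(b) concerns single diagrams with generic masses, so it does not exclude cancellations in a theory with special masses and couplings, such as the Gribov-Zwanziger theory. Finally, Theorem \ref{T3} concerns one two-point function in the ladder approximation at weak coupling. It does not imply unitarity of an underlying field theory.

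\end{document}
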